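\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gr}{\operatorname{Gr}}

\title{Haar Null Sets and Conjugacy Classes of Homeomorphisms of the Cantor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group $\HH$ of homeomorphisms of the Cantor space has a comeager conjugacy class. We use graph theoretic methods to study the corresponding measure theoretic problem, with Haar null sets in place of meager sets. We give a condition on a sequence of finite digraphs which produces a conjugacy class that is not Haar null. It follows that there are continuum many such classes, even among mixing homeomorphisms, and that classifying them is as hard as classifying all countable structures. One class contains a translate of every compact subset of $\HH$. In the other direction, an exact formula for the cycles of a randomly perturbed finite map shows that the minimal homeomorphisms form a Haar null set, and that almost every homeomorphism has at most exponentially many attracting periodic orbits.
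\end{abstract}

\maketitle

\section{Introduction}

Let $C=\{0,1\}^{\N}$ and let $\HH$ be the Polish group of homeomorphisms of $C$. From the viewpoint of Baire category, the typical element of $\HH$ is completely understood. Kechris and Rosendal \cite{KR} proved that one conjugacy class is comeager, and Akin, Glasner and Weiss \cite{AGW} constructed a member of it. Bernardes and Darji \cite{BD} characterized this class by means of the digraphs which a homeomorphism induces on clopen partitions. They deduced, among other things, that its members have no Li-Yorke pair and have a nowhere dense chain recurrent set.

There is a second notion of typical element, due to Christensen \cite{Ch}. A subset of a Polish group is \emph{Haar null} if it is contained in a Borel set $B$ for which some Borel probability measure $\mu$ satisfies $\mu(gBh)=0$ for all $g,h$. A property holds for \emph{almost every} element if it fails only on a Haar null set. Dougherty and Mycielski \cite{DM} found the conjugacy classes of $S_\infty$ which are not Haar null; there are countably many. Darji, Elekes, Kalina, Kiss and Vidny\'anszky treated the interval and the circle in \cite{D1}, and automorphism groups of countable structures in \cite{D2}. They showed that $\HH$ is the union of a meager set and a Haar null set, so the two notions of typical element differ. They asked which conjugacy classes of $\HH$ are not Haar null \cite[Question 7.2]{D1}. For a given group, they singled out two questions \cite[Question 3.9]{D2}: how many such classes are there, and is the union of the other classes Haar null?

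We obtain a large family of non-Haar null classes of $\HH$ from a simple condition on digraphs. All our digraphs are finite and nonempty, and each vertex has an incoming and an outgoing edge. Loops are allowed. We write $\Sigma(G)$ for the space of bi-infinite paths in $G$, with the shift map. Call a digraph map $\nu:G'\to G$ \emph{safe} if each vertex $v$ of $G$ has lifts $v^+,v^-\in\nu^{-1}(v)$, possibly equal, such that for every edge $v\to w$ of $G$,
\[
v^+\to w' \ \text{ for all } w'\in\nu^{-1}(w),
\qquad
v'\to w^- \ \text{ for all } v'\in\nu^{-1}(v).
\]
The other edges of $G'$ over $v\to w$ are arbitrary. The name comes from the safe symbols of symbolic dynamics. Throughout, $\sigma$ denotes the shift on $C^{\Z}$. Any homeomorphism of a Cantor space determines a conjugacy class of $\HH$.

\begin{thmA}
Let $G_0\leftarrow G_1\leftarrow\cdots$ be a sequence of safe maps and let $X=\varprojlim\Sigma(G_n)$. Then the conjugacy class of $X\times\sigma$ is not Haar null. Moreover, the class of $\sigma$ contains a translate of every compact subset of $\HH$.
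\end{thmA}

This settles the question of how many non-Haar null classes $\HH$ has, in a strong form.

\begin{thmB}
\begin{itemize}
\item[(a)] There are continuum many non-Haar null conjugacy classes of topologically mixing homeomorphisms.
\item[(b)] Isomorphism of countable linear orders has a Borel reduction to conjugacy in $\HH$ all of whose values lie in non-Haar null classes.
\item[(c)] For each chain transitive $h\in\HH$, the members of some non-Haar null class have a chain component conjugate to $h\times\sigma$.
\end{itemize}
\end{thmB}

Isomorphism of linear orders is Borel complete \cite{FS}. So, by (b), the non-Haar null classes are already as hard to classify as arbitrary elements of $\HH$, whose conjugacy relation is Borel complete by a theorem of Camerlo and Gao \cite{CG}. We also show that the class of the north-south homeomorphism is not Haar null. Hence chaotic and non-chaotic behavior both occur on non-Haar null sets.

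In spite of this variety, the dynamics of almost every homeomorphism is subject to restrictions.

\begin{thmC}
Almost every $f\in\HH$ has the following properties.
\begin{itemize}
\item[(a)] $f$ has a periodic point or infinitely many minimal sets.
\item[(b)] There is $M$ such that, for every $j$, $f$ has at most $M^j$ attracting periodic orbits of period $j$.
\end{itemize}
In particular, the set of minimal homeomorphisms is Haar null.
\end{thmC}

These results fall short of a complete list of the non-Haar null classes. We also do not decide whether the union of the Haar null classes is Haar null.

We describe homeomorphisms by sequences of digraphs, as in \cite{AGW,BD}. The plan of translating part of a compact set into a single class by a back-and-forth construction comes from \cite{DM,D1,D2}. Here the construction cannot prescribe the digraphs exactly, and we show that the resulting errors are absorbed by the factor $\sigma$.

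Section 2 contains the approximation lemmas. Section 3 contains the conjugacy criterion and the proof of Theorem A. Theorem B and the applications to dynamics are in Section 4, and Theorem C is proved in Section 5.

\section{Approximation Lemmas}

A \emph{partition} always consists of finitely many nonempty clopen sets, and its \emph{mesh} is the largest of their diameters. We use two elementary facts repeatedly.

First, if $A$ is clopen, then $k\mapsto k(A)$ and $k\mapsto k^{-1}(A)$ are locally constant on $\HH$. So they take finitely many values on a compact set.

Second, since $C$ has no isolated point, we have:
\begin{itemize}
\item[$(*)$] If $A_1,\dots,A_q$ are nonempty open subsets of a nonempty clopen set $A$ and $r\ge1$, then $A$ has a partition into $r$ sets, each of which meets every $A_i$.
\end{itemize}

A \emph{frame} $\F=(S_v,T_v)_{v\in V}$ is a pair of partitions of $C$ with the same index set. We call the $S_v$ \emph{sources} and the $T_v$ \emph{targets}. For $k\in\HH$, let $\gr(k,\F)$ be the digraph on $V$ in which
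\[
v\to w \iff k(T_v)\cap S_w\ne\emptyset .
\]
If $g\in\HH$ maps each $S_v$ onto $T_v$, this is the digraph which \cite{BD} attaches to $kg$ and the partition $(S_v)$.

A frame $\F'$ indexed by $V'$ \emph{refines} $\F$ if there is a map $\rho:V'\to V$ with $S_{v'}\subset S_{\rho(v')}$ and $T_{v'}\subset T_{\rho(v')}$ for all $v'$. Then $\rho:\gr(k,\F')\to\gr(k,\F)$ is a digraph map for every $k$.

\begin{lem}\label{limit}
Let $(\F_n)$ be a sequence of frames, each refining the previous one, in which the meshes of the sources and of the targets tend to $0$. There is $g\in\HH$ such that, for every $k\in\HH$, the map $kg$ is conjugate to $\varprojlim\Sigma(\gr(k,\F_n))$.
\end{lem}

\begin{proof}
The sources and the targets give two identifications of $C$ with the inverse limit of the index sets. Hence there is $g\in\HH$ with $g(S_v)=T_v$ for every index $v$ of every $\F_n$.

Send $x\in C$ to the sequence of its $kg$-itineraries through the source partitions. This map is continuous, injective and equivariant. Conversely, a compatible sequence of paths determines a point $x_t\in C$ for each $t\in\Z$. For each $n$, the image under $kg$ of the source containing $x_t$ meets the source containing $x_{t+1}$. Thus $kg(x_t)=x_{t+1}$, and the map is onto.
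\end{proof}

In the rest of this section, $\mu$ is a Borel probability measure on $\HH$.

\begin{lem}\label{start}
For every digraph $G$ there are a frame $\F$ and a compact set $K$ with $\mu(K)>0$ such that $\gr(k,\F)=G$ for all $k\in K$. Moreover, the sets $k(T_v)$ and $k^{-1}(S_v)$ do not depend on $k\in K$.
\end{lem}

\begin{proof}
Take $k_0$ in the support of $\mu$ and a partition $(D_e)$ of $C$ indexed by the edges of $G$. Let $S_v$ be the union of the $D_e$ with $e$ ending at $v$. Let $k_0(T_v)$ be the union of the $D_e$ with $e$ starting at $v$. Then $\gr(k_0,\F)=G$. Take for $K$ a compact set of positive measure in a small enough neighborhood of $k_0$.
\end{proof}

The next lemma realizes a safe map simultaneously for most elements of a compact set.

\begin{lem}\label{safe}
Let $K\subset\HH$ be compact, $\F$ a frame indexed by $V$, and $\pi$ a map on $V$ which is a digraph map $\gr(k,\F)\to G$ for every $k\in K$. Let $\nu:G'\to G$ be safe and let $\epsilon>0$. There are a compact $K'\subset K$ with $\mu(K\setminus K')<\epsilon$ and a frame $\F'$, indexed by
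\[
V'=\{(u,x):\pi(u)=\nu(x)\}
\]
and refining $\F$ through the first coordinate, such that for every $k\in K'$,
\begin{equation}\label{edges}
(u,x)\to(w,y)\text{ in }\gr(k,\F')
\iff u\to w\text{ in }\gr(k,\F)\text{ and }x\to y\text{ in }G'.
\end{equation}
\end{lem}

\begin{proof}
By $(*)$, partition each $T_u$ into sets $T_{(u,x)}$, each of which meets every nonempty set $T_u\cap k^{-1}(S_w)$ with $k\in K$, $w\in V$. Then partition each $S_w$ into sets $S_{(w,y)}$, each of which meets every nonempty set $k(T_p)\cap S_w$ with $k\in K$, $p\in V'$. For this frame and $k\in K$, we have $(u,x)\to(w,y)$ exactly when $u\to w$. So all the edges required by \eqref{edges} are present. We remove the others one pair at a time, always keeping a refinement of $\F$.

Let $p=(u,x)$ and $q=(w,y)$ be such that $\pi(u)\to\pi(w)$ in $G$ but $x\not\to y$ in $G'$. Put $p^+=(u,\pi(u)^+)$ and $q^-=(w,\pi(w)^-)$. Since $\nu$ is safe, $p\ne p^+$ and $q\ne q^-$.

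In the current frame, choose a nonempty finite set $A_0\subset T_p$ meeting every nonempty set $T_p\cap k^{-1}(S_r)$ with $k\in K$, $r\in V'$. Only countably many points $b$ satisfy $\mu\{k:b\in k(A_0)\}>0$. Avoiding them, choose a nonempty finite set $B_0\subset S_q$ meeting every nonempty set $k(T_r)\cap S_q$ with $k\in K$, $r\in V'$. Then $k(A_0)\cap B_0=\emptyset$ for $\mu$-almost all $k$. Consequently, if $A\subset T_p$ and $B\subset S_q$ are small clopen neighborhoods of $A_0$ and $B_0$, the clopen set
\[
\{k\in\HH:k(A)\cap B\ne\emptyset\}
\]
has measure as small as we wish. Discard this set from $K$. Replace $T_p$ by $A$ and add $T_p\setminus A$ to $T_{p^+}$. Replace $S_q$ by $B$ and add $S_q\setminus B$ to $S_{q^-}$.

For the remaining $k$, the edge $p\to q$ is now absent. By the choice of $A_0$ and $B_0$, no other edge has been lost. A new edge would have to start at $p^+$ or end at $q^-$, and lie over an edge of $\gr(k,\F)$. By safety, such an edge is required by \eqref{edges}, so it was already present. After finitely many steps we obtain $\F'$ and $K'$.
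\end{proof}

We must also make the meshes small, and here the new digraph will depend on $k$. To describe it, let $(X,f)$ be a \emph{system}, that is, a compact metrizable space with a homeomorphism. For a continuous $m:X\to\{1,2,\dots\}$, put
\[
X[m]=\{(x,(j_t)_{t\in\Z}): j_t\in\{1,\dots,m(f^tx)\}\text{ for all }t\},
\]
with $f$ acting on the first coordinate and the shift on the second. A factor map $Y\to X$ is \emph{free, of multiplicity $m$}, if it is isomorphic over $X$ to the projection $X[m]\to X$.

\begin{lem}\label{split}
Let $K\subset\HH$ be compact, $\F$ a frame and $n\ge1$. There is a refinement $\F'$ of $\F$ whose sources have mesh $<1/n$ and such that, for every $k\in K$,
\[
\Sigma(\gr(k,\F'))\to\Sigma(\gr(k,\F))
\]
is free of multiplicity everywhere $\ge n$. The same holds with targets in place of sources.
\end{lem}

\begin{proof}
Partition each $S_w$ into sets $S_{w,j}$ of diameter $<1/n$, so finely that every nonempty $k(T_v)\cap S_w$ with $k\in K$ is a union of at least $n$ of them. By $(*)$, partition each $T_v$ into as many sets $T_{v,i}$ as there are sets $S_{v,i}$, each meeting every nonempty $T_v\cap k^{-1}(S_{w,j})$ with $k\in K$. For $k\in K$ we then have
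\[
(v,i)\to(w,j)\iff S_{w,j}\subset k(T_v).
\]
Thus a lift of a path $(v_t)$ is obtained by choosing, independently for each $t$, one of the sets $S_{v_t,j}$ contained in $k(T_{v_{t-1}})$. This is a free extension of multiplicity $\ge n$.

For the second assertion, interchange sources and targets, replace $k$ by $k^{-1}$, and reverse the edges.
\end{proof}

\section{Conjugacy Relation}

The multiplicities in Lemma \ref{split} are out of our control. We now show that they disappear in the limit. The proof is a back-and-forth argument of the kind used for projective Fra\"iss\'e limits \cite{IS}.

\begin{thm}\label{absorb}
Let $X=Y_0\leftarrow Y_1\leftarrow\cdots$ be free maps such that $Y_n\to Y_{n-1}$ has multiplicity everywhere $\ge n$. Then $\varprojlim Y_n$ is conjugate to $X\times\sigma$.
\end{thm}

\begin{proof}
Call a finite composition of free maps \emph{admissible}. We begin with two remarks.

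(i) The pullback of $Y[m]\to Y$ along a continuous equivariant map $\theta:Z\to Y$ is $Z[m\circ\theta]\to Z$. Hence pullbacks of admissible maps are admissible.

(ii) If $m\ge m'$ on a system $(Y,f)$, there is a free map $Y[m]\to Y[m']$ over $Y$. Indeed, replace each $j_t$ by $\min\{j_t,m'(f^ty)\}$. The multiplicity at $(y,j)\in Y[m']$ is $m(y)-m'(y)+1$ if $j_0=m'(y)$, and is $1$ otherwise.

\smallskip
\noindent\emph{Claim.} If $E\to Y_n$ is admissible, there are $N>n$ and an admissible map $Y_N\to E$ such that $Y_N\to E\to Y_n$ is the bonding map.

\smallskip
Suppose first that $E=Y_n[m']$, and choose $N>\max\{n,\max m'\}$. By (i) and (ii), there is a free map
\[
Y_N\to Y_{N-1}\times_{Y_n}E
\]
over $Y_{N-1}$. The projection of this fiber product to $E$ is admissible by (i). The composition is the required map.

In general, write $E\to Y_n$ as $E\to E'\to Y_n$, with the first map free and the second a shorter composition. By induction there is an admissible map $Y_M\to E'$ over $Y_n$. The system $Y_M\times_{E'}E$ is free over $Y_M$ and admissible over $E$. Applying the first case to it proves the claim.

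\smallskip
Now let $Z_n=X\times\prod_{i=1}^n\{1,\dots,i\}^{\Z}$. This sequence also satisfies the hypothesis, and its limit is conjugate to $X\times\sigma$. Start with the identity $Z_0\to Y_0$ and apply the claim to the two sequences alternately. We obtain admissible maps
\[
Y_0\leftarrow Z_0\leftarrow Y_{n_1}\leftarrow Z_{m_1}\leftarrow Y_{n_2}\leftarrow Z_{m_2}\leftarrow\cdots
\]
with increasing indices, in which each composition of two consecutive maps is a bonding map. So the two inverse limits are conjugate.
\end{proof}

Conjugacy classes of $\HH$ are Borel. To prove that a class is not Haar null, it suffices to find, for each Borel probability measure $\mu$, an element $g$ and a compact set $K$ of positive measure with $Kg$ contained in the class.

\begin{proof}[Proof of Theorem A]
Fix $\mu$. We construct successively finer frames $\F_n$, decreasing compact sets $K_n$, and maps $\pi_n$ which are digraph maps $\gr(k,\F_n)\to G_n$ for all $k\in K_n$. Lemma \ref{start}, applied to $G_0$, gives $\F_0$ and $K_0$, and $\pi_0$ is the identity.

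Given $\F_n$, apply Lemma \ref{split} with $K_n$ and $n+1$, to the sources if $n$ is even and to the targets if $n$ is odd. Call the resulting frame $\F_n'$. Apply Lemma \ref{safe} to $\F_n'$, the map induced by $\pi_n$, and the safe map $G_{n+1}\to G_n$, with $\epsilon=2^{-n-2}\mu(K_0)$. This gives $\F_{n+1}$ and $K_{n+1}$, and we let $\pi_{n+1}$ be the second coordinate. The compact set $K=\bigcap K_n$ has positive measure. Let $g$ be given by Lemma \ref{limit}.

Fix $k\in K$ and write $\Sigma_n=\Sigma(\gr(k,\F_n))$ and $\Sigma'_n=\Sigma(\gr(k,\F'_n))$. Put
\[
Y_n=\Sigma_n\times_{\Sigma(G_n)}X .
\]
Then $Y_0=X$. By \eqref{edges}, $\Sigma_{n+1}=\Sigma_n'\times_{\Sigma(G_n)}\Sigma(G_{n+1})$, and therefore $Y_{n+1}=\Sigma'_n\times_{\Sigma(G_n)}X$. So $Y_{n+1}\to Y_n$ is a pullback of $\Sigma'_n\to\Sigma_n$, and is free of multiplicity $\ge n+1$.

A point of $\varprojlim\Sigma_n$ determines its $X$-coordinate through the maps $\pi_n$, so $\varprojlim Y_n=\varprojlim\Sigma_n$. By Lemma \ref{limit} and Theorem \ref{absorb}, $kg$ is conjugate to $X\times\sigma$.

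For the last assertion, let $K$ be any compact set. Start from the frame with a single index and use only Lemma \ref{split}. Nothing is discarded, and $kg$ is conjugate to $\sigma$ for every $k\in K$.
\end{proof}

\section{Non-Haar Null Classes and Applications to Dynamics}

A \emph{profinite chain} is the inverse limit $Z$ of a sequence of finite linear orders $Z_n$ under nondecreasing surjections. Make $Z_n$ a digraph by declaring $v\to w$ when $v\ge w$. The bonding maps are safe: take for $v^+$ and $v^-$ the largest and the smallest lift of $v$. The limit of the path spaces is
\[
X_Z=\{(z_t)\in Z^{\Z}: z_t\ge z_{t+1}\text{ for all }t\}.
\]
By Theorem A, the class of $f_Z=X_Z\times\sigma$ is not Haar null.

\begin{proof}[Proof of Theorem B(b)]
For each clopen initial segment $I$ of $Z$, the clopen set $\{z_0\in I\}$ is mapped into itself by $f_Z$. So a chain recurrent point has a constant first coordinate, and different constants lie in different chain components. Since $\sigma$ is transitive, the chain components are exactly the sets
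\[
\Lambda_a=\{(\dots,a,a,\dots)\}\times C^{\Z}\qquad(a\in Z).
\]
Moreover, $a\ge b$ if and only if some point has its $\alpha$-limit set in $\Lambda_a$ and its $\omega$-limit set in $\Lambda_b$. Thus the conjugacy class of $f_Z$ determines the order type of $Z$.

Given a linear order $L$ on $\N$, let $Z(L)\subset\{0,1\}^{\N}$ be the set of its initial segments, ordered by inclusion. Restricting to $\{1,\dots,n\}$ exhibits $Z(L)$ as a profinite chain. The pairs of consecutive elements of $Z(L)$ are in order preserving bijection with $L$. Hence $L\cong L'$ if and only if $f_{Z(L)}$ and $f_{Z(L')}$ are conjugate.

Finally, $f_{Z(L)}$ is the restriction of the shift on $(C\times C)^{\Z}$ to a Cantor subset which depends on $L$ in a Borel way. Cantor subsets of a Cantor space are identified with $C$ in a Borel way by means of the splitting nodes of their trees. This gives the reduction.
\end{proof}

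\begin{proof}[Proof of Theorem B(a)]
Add to each digraph $Z_n$ a vertex $*$ with edges to and from every vertex, itself included. Extend the bonding maps by $*\mapsto *$. They remain safe. The limit $X_Z^*$ consists of the sequences in $Z\cup\{*\}$ such that $z_t\ge z_{t+1}$ whenever both terms lie in $Z$. Any two allowed words can be joined by any positive number of $*$'s. So $f^*_Z=X^*_Z\times\sigma$ is mixing, and its class is not Haar null.

Regard $*$ as an isolated point above $Z$. The fixed point set of $f_Z^*$ is $(Z\cup\{*\})\times C$. Let $\ell$ be its first projection, which is continuous and open. For a fixed point $x$ we have the following.
\begin{itemize}
\item There is a neighborhood of $x$ such that the first coordinate is nonincreasing along each full orbit contained in it.
\item Given a neighborhood $W$ of $x$, if $y,y'$ are fixed points close enough to $x$ and $\ell(y)\ge\ell(y')$, then the orbit of the sequence $\cdots yyy'y'\cdots$ lies in $W$ and goes from $y$ to $y'$.
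\end{itemize}
Let $\phi$ be a conjugacy from $f^*_Z$ to $f^*_{Z'}$. By these two facts, for all fixed points $y,y'$ near $x$,
\[
\ell(y)\ge\ell(y')\iff\ell(\phi y)\ge\ell(\phi y').
\]
So $\phi$ induces an order preserving homeomorphism from a neighborhood of $\ell(x)$ onto a neighborhood of $\ell(\phi x)$, taking $\ell(x)$ to $\ell(\phi x)$.

For an infinite set $S$ of positive integers, consider the countable compact order
\[
Z_S=\Big(\sum_{n\in S}(\omega^n+1+\omega^*)\Big)+1,
\]
where $\omega^*$ is $\omega$ reversed. It is a profinite chain. Its only two-sided limit points are the middle points of the summands. At the middle point of the summand indexed by $n$, all small enough intervals immediately to the left have type $\omega^n$. By the previous paragraph, the class of $f^*_{Z_S}$ determines $S$.
\end{proof}

\begin{proof}[Proof of Theorem B(c)]
Let $H_n$ be the digraph on the cylinders of length $n\ge0$ in which $a\to b$ when $h(a)\cap b\ne\emptyset$. It is strongly connected, and $\varprojlim\Sigma(H_n)$ is conjugate to $h$.

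Put $G_0=H_0$. Given $G_n\supset H_n$, form $G_{n+1}$ by adding to $H_{n+1}$ two new vertices $v^+,v^-$ over each vertex $v$ of $G_n$, together with just those edges which safety demands. All successors of a vertex $v^-$ are of the form $w^-$, and all predecessors of a vertex $v^+$ are of the form $w^+$. Hence $H_{n+1}$ is a strongly connected component of $G_{n+1}$.

Let $X=\varprojlim\Sigma(G_n)$. The subsystem $h\times\sigma$ of $X\times\sigma$ is chain transitive, because $h$ is chain transitive and $\sigma$ is mixing. Any point in the same chain component projects, for each $n$, to a path in the strongly connected component $H_n$. So this subsystem is a whole chain component, and Theorem A applies.
\end{proof}

All the classes found so far have $\sigma$ as a factor. The next one does not. The \emph{north-south homeomorphism} is the extension of $(n,c)\mapsto(n+1,c)$ to the two-point compactification of $\Z\times C$.

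\begin{thm}\label{ns}
The class of the north-south homeomorphism is not Haar null.
\end{thm}

\begin{proof}
Fix $\mu$. Apply Lemma \ref{start} to the digraph with edges $r\to r$, $r\to s$, $s\to a$, $a\to a$, obtaining $\F_0$ and $K_0$. We construct successively finer frames $\F_n$, decreasing compact sets $K_n$, and points $b_e\in S_e$ for the indices $e$ of $\F_n$, so that:
\begin{itemize}
\item[(A)] For each $k\in K_n$, the only cycle of $\gr(k,\F_n)$ over $a$ is a loop at a vertex $e=e_n(k)$, and $k(T_e)\subset S_e\setminus\{b_e\}$.
\end{itemize}
For $n=0$, take $b_a$ in $k(T_s)$, a set which does not depend on $k\in K_0$.

Assume (A) for $n$, and let ``small'' mean of diameter $<1/(n+1)$. Consider an index $e$ for which the compact set $K_e=\{k\in K_n:e_n(k)=e\}$ is nonempty. Choose a small clopen $R$ with $b_e\in R\subset S_e$ which is disjoint from all the sets $k(T_e)$, $k\in K_e$. Partition $S_e\setminus R$ into small sets $S^1,\dots,S^q$.

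Pick $x\in T_e$ and points $b^i\in S^i$ with $\mu\{k:k(x)=b^i\}=0$. Take a small clopen neighborhood $A\subsetneq T_e$ of $x$ such that each $k(A)$, $k\in K_e$, lies in a single $S^i$. Discard the $k\in K_e$ for which $k(A)$ contains some $b^i$. By shrinking $A$, the discarded measure is made as small as we wish.

Pair the sources $S^i$, with their points $b^i$, with the members of a partition of $A$. Partition $T_e\setminus A$ into small targets and pair them with the members of a partition of $R$. For a remaining $k\in K_e$, no edge leads from a lift of $e$ to a source in $R$. All the indices with target in $A$ lead only to the source $S^i$ containing $k(A)$. Since every cycle over $a$ projects to the loop at $e$, condition (A) persists.

We treat the indices over $r$ in the same way, interchanging sources with targets and $k$ with $k^{-1}$. All other indices are split arbitrarily into equally many small sources and targets. Points $b_e$ not yet specified are arbitrary. We can arrange that $K=\bigcap K_n$ has positive measure. Let $g$ be given by Lemma \ref{limit}.

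Let $k\in K$ and $f=kg$. Each $\gr(k,\F_n)$ has just two cycles: a loop at $e_n$, which has no other successor, and a loop at a vertex $e'_n$, which has no other predecessor. The sets $S_{e_n}$ and $S_{e'_n}$ decrease to fixed points $p$ and $p'$ of $f$.

A forward path which starts outside $e_n'$ eventually stays at $e_n$. So every point other than $p'$ converges to $p$. A backward infinite path over $a$ is constantly $e_n$. Hence $U=S_a$ satisfies
\[
f(U)\subsetneq U,\qquad \bigcap_{t\ge0}f^t(U)=\{p\},\qquad \bigcup_{t\ge0}f^{-t}(U)=C\setminus\{p'\}.
\]
The iterates of the Cantor set $U\setminus f(U)$ are therefore disjoint clopen sets which cover $C\setminus\{p,p'\}$. They tend to $p$ in the future and to $p'$ in the past. Thus $f$ is conjugate to the north-south homeomorphism.
\end{proof}

Comparing $\sigma$ with the north-south homeomorphism gives the following. By \cite{BD}, the first three properties hold on a comeager set and the last three on a meager set.

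\begin{cor}
For each of the following properties, neither the set of homeomorphisms having it nor the set of those lacking it is Haar null: zero entropy; absence of Li-Yorke pairs; nowhere dense chain recurrent set; infinite entropy; topological mixing; chaos in the sense of Devaney.
\end{cor}

\section{The Case of Almost Every Homeomorphism}

Let $\Gamma\subset\HH$ be the compact group of automorphisms of the rooted binary tree. From now on $\mu$ is the Haar probability measure of $\Gamma$, and $\lambda$ is the uniform product measure on $C$. A conjugation invariant Borel set $B$ is Haar null as soon as
\begin{equation}\label{test}
\mu\{k\in\Gamma:kg\in B\}=0\quad\text{for every }g\in\HH,
\end{equation}
because $g_1kg_2$ is conjugate to $kg_2g_1$.

The next lemma computes an expected characteristic polynomial. The cancellation is of the same kind as in the formulas for random signings and coverings of graphs \cite{GG,HPS}.

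\begin{lem}\label{cycles}
Let $W=\{0,1\}^m$, let $\gamma:W\to W$ be any map, and let $E\subset W$. Then
\[
\mu\{k\in\Gamma: k\gamma\text{ has a cycle contained in }E\}=|E|/|W|.
\]
\end{lem}

\begin{proof}
For a nonempty $D\subset W$, put $s_D(k)=(-1)^{c-1}$ if $D$ is a union of $c$ cycles of $k\gamma$, and $s_D(k)=0$ if $D$ is not a union of cycles. By inclusion-exclusion, the indicator of our event is
\[
\sum_{\emptyset\ne D\subset E}s_D .
\]
If $|D|=1$, then $\int s_D\,d\mu=1/|W|$, since $\Gamma$ is transitive on $W$.

If $|D|\ge2$, choose distinct $a,b\in D$ whose common prefix $u$ is as long as possible. Then $a$ and $b$ are the only words of $D$ extending $u$. Take $\tau\in\Gamma$ which exchanges $a$ and $b$ and moves only words extending $u$. It acts on $D$ as a transposition. So $\tau k\gamma$ permutes $D$ if and only if $k\gamma$ does, and in that case the numbers of cycles in $D$ differ by one. Thus $s_D(\tau k)=-s_D(k)$ and $\int s_D\,d\mu=0$.
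\end{proof}

A \emph{trapping set} of $f$ is a nonempty clopen set $U$ with $f(U)\subset U$.

\begin{prop}\label{sandwich}
For every $g\in\HH$ and every clopen $E\subset C$,
\[
\mu\{k: kg\text{ has a trapping set in }E\}\le\lambda(E)\le\mu\{k: kg\text{ has a full orbit in }E\}.
\]
\end{prop}

\begin{proof}
For $a\in\{0,1\}^m$, let $\gamma_m(a)$ be the prefix of length $m$ of $g(a000\cdots)$. For large $m$, the set $E$ is a union of cylinders of length $m$. Let $B_m$ be the set of $k$ for which $k\gamma_m$ has a cycle made of such cylinders. By Lemma \ref{cycles}, $\mu(B_m)=\lambda(E)$.

If $U\subset E$ is a trapping set of $kg$, then for all large $m$ the map $k\gamma_m$ sends the set of cylinders in $U$ into itself. Hence $k\in\liminf B_m$.

If $k\in\limsup B_m$, then $kg$ has arbitrarily fine periodic pseudo-orbits in $E$. By compactness, it has a full orbit in $E$. Both inequalities now follow from Fatou's lemma.
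\end{proof}

A periodic orbit of period $j$ is \emph{attracting} if one of its points $p$ has a clopen neighborhood $U$ with $f^j(U)\subset U$ and $\bigcap_{n\ge0}f^{jn}(U)=\{p\}$. Every neighborhood of such an orbit contains a trapping set. Let $N_j(f)$ be the number of attracting orbits of period $j$. This is a Borel function of $f$, since there are only countably many clopen sets.

\begin{proof}[Proof of Theorem C]
Fix $g\in\HH$ and $0<z<1$. Let $E_m$ be a random union of cylinders of length $m$, each included independently with probability $z$. We write $\mathbb P$ for this auxiliary probability. The expectation of $\lambda(E_m)$ is $z$.

(a) Let $B$ be the set of $f$ which have no periodic point and only finitely many minimal sets. A homeomorphism has at most $r$ minimal sets exactly when, among any $r+1$ disjoint clopen sets, one contains no full orbit. It follows that $B$ is Borel.

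If $f\in B$, each minimal set of $f$ is infinite, so the number of cylinders of length $m$ which it meets tends to infinity. A clopen set containing a full orbit contains a minimal set. As there are finitely many of these,
\[
\mathbb P(f\text{ has no full orbit in }E_m)\longrightarrow1 .
\]
On the other hand, Proposition \ref{sandwich} gives
\[
\int\mathbb P(kg\text{ has no full orbit in }E_m)\,d\mu(k)\le1-z .
\]
By Fatou's lemma, $\mu\{k:kg\in B\}\le1-z$. Letting $z\to1$ proves \eqref{test}.

(b) Put $P_z(f)=\prod_{j\ge1}(1-z^j)^{N_j(f)}$. Any finitely many distinct points lie in distinct cylinders of length $m$ once $m$ is large. If $E_m$ contains an attracting orbit of $f$, it contains a trapping set. Therefore
\[
\limsup_{m\to\infty}\mathbb P(f\text{ has no trapping set in }E_m)\le P_z(f).
\]
For $f=kg$, the probability on the left has $\mu$-integral at least $1-z$, by Proposition \ref{sandwich}. The reverse Fatou lemma yields
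\[
\int P_z(kg)\,d\mu(k)\ge1-z .
\]
Since $0\le P_z\le1$, we get $\mu\{k:P_z(kg)=0\}\le z$.

If $f$ fails (b), then $\sum_jN_j(f)z^j=\infty$ for every $z\in(0,1)$, and so $P_z(f)=0$ for every such $z$. Letting $z\to0$ proves \eqref{test} for the Borel set of these $f$.
\end{proof}

\end{document}
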